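\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{ipg}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\op}{^{\mathrm o}}
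\newcommand{\lp}{{}^{\perp}}
\newcommand{\bD}{\overline{\Delta}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Kan's theorem beyond Reedy categories]{Kan's theorem for finite dimensional algebras and stratified categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift hereditary abelian model structures to diagram categories, assuming neither cofibrant generation nor a Reedy structure. If countable coproducts or countable products are exact, such a model structure over a field lifts along every finite dimensional algebra with separable semisimple quotient, and so along every finite category. This is part of a theorem on transfinitely stratified categories which also contains the linear Reedy theorem. In contrast, the projective or the injective model structure over such an algebra exists for all hereditary coefficient categories exactly when the global dimension is finite. We also give a condition on the coefficients under which every small shape is allowed.
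\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

There are two classical ways to pass from a model category $\M$ to a category of diagrams $\M^\C$. If $\M$ is cofibrantly generated, the small object argument gives the projective model structure for every shape $\C$. If nothing is assumed about $\M$, a theorem of Kan gives a model structure when $\C$ is a Reedy category \cite[Ch.~15]{Hir}. Dalezios and \v{S}\v{t}ov\'i\v{c}ek \cite{DS} proved a linear version of Kan's theorem: complete cotorsion pairs and hereditary abelian model structures lift along linear Reedy categories.

They also showed that finite linear Reedy categories are quasi-hereditary algebras. Their theorem therefore reaches no algebra of infinite global dimension, not even the dual numbers or the group algebra of a cyclic $p$--group in characteristic $p$. They note that this separates it from the work of Holm and J\o rgensen on self-injective quivers \cite{HJ2}. The generalized Reedy theory of Berger and Moerdijk \cite{BM} allows automorphism groups $G$, but it assumes that $\M^G$ has a projective model structure.

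In this paper we show that, for hereditary abelian model structures, neither restriction is needed. We work with $k$--linear categories over a field $k$. A \textit{lift} of an abelian model structure is an abelian model structure on $\M^\C$ whose weak equivalences are the objectwise ones, and whose cofibrations and fibrations are in particular objectwise such. We prove the following:
\begin{itemize}
\item[-] Corollary~\ref{cor:finite}: Suppose that countable coproducts or countable products in $\M$ are exact. Then every complete hereditary cotorsion pair and every hereditary abelian model structure lifts along every finite dimensional algebra with separable semisimple quotient. This covers all finite dimensional algebras over a perfect field and all finite categories.
\item[-] Theorem~\ref{thm:main}: If countable coproducts are exact, lifts exist along every transfinitely stratified category whose layers are such algebras. The fibrant objects are described by matching morphisms. No exactness is needed if the layers have finite global dimension. Layers equal to $k$ give back \cite[Thm.~7.2]{DS}.
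\item[-] Theorem~\ref{thm:gldim}: For an algebra $R$ as above, the injective model structure on $\M^R$ exists for all hereditary $\M$ if and only if $R$ has finite global dimension. The same holds for the projective one. Thus the hypothesis of Berger and Moerdijk can fail in cases where our theorem applies.
\item[-] Theorem~\ref{thm:core}: If the objects which are cofibrant, fibrant and trivial are closed under countable coproducts (resp., products), then the projective (resp., injective) model structure exists for \textit{every} small $\C$.
\end{itemize}

The Reedy argument lifts both cotorsion pairs of a model structure by the same formula and then compares them. In infinite global dimension this comparison fails (Example~\ref{ex:dual}). We show instead that, for any shape, a lift of one of the two pairs extends to a lift of the model structure (Theorem~\ref{thm:one-pair}). To lift one pair along an algebra, we first embed a given object into one which is injective in the direction of the algebra. We then approximate its socle, and extend this approximation through the powers of the radical. The obstructions lie in $\Ext^2$--groups which vanish by heredity.

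The general problem is not settled here. We do not know whether every complete hereditary cotorsion pair has some lift along every small category, even along $k[x]$. Nor do we know whether the separability and exactness assumptions of Theorem~\ref{thm:main} can be removed.

\smallskip

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:arbitrary} contains the results valid for all shapes. In Section~\ref{sec:strat} we define stratified categories and state the main theorem. It is proved for a single layer in Section~\ref{sec:fd} and in general in Section~\ref{sec:glue}. Section~\ref{sec:gldim} contains the characterization of finite global dimension.

\smallskip

\textbf{Relations to the existing literature.}
The closest earlier result is \cite{DS}, which extends \cite{HJ1,Od}. Our class $\Psi(\B)$ is defined in the same way as the classes in \cite{DS} and \cite{HJ2}; in the latter it serves to construct model structures with different weak equivalences. Gluing along layers goes back to Kan and is developed in \cite{BM,Shul}. Di, Li and Liang \cite{DLL} glue abelian model structures over generalized linear Reedy categories, taking structures on the layers as input. Our main new step is to produce that input. The two stages of Section~\ref{sec:fd} are modelled on the solution by Yang and Liu \cite{YL} of Gillespie's completeness problem for complexes \cite{Gil}. The second stage is an obstruction argument of the kind familiar from deformation theory \cite{Low}. The counterexample in Section~\ref{sec:gldim} is a trivial extension in the sense of \cite{FGR}, analysed with a variant of Lambek's fixed point argument \cite{Lam}.

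\section{Preliminaries}\label{sec:prelim}

The following data is fixed throughout:
\begin{itemize}
\item $k$ is a field and $\M$ is a bicomplete $k$--linear abelian category.
\item $\C$ is a small $k$--linear category and $\M^\C$ is the category of $k$--linear functors $\C\to\M$. Algebras are regarded as categories with one object.
\item For a class $\X\subseteq\M$, we write $\X^\C$ for the class of functors with all values in $\X$.
\end{itemize}

\begin{ipg}\textbf{(Weighted limits and colimits)}
A left $\C$--module is a $k$--linear functor from $\C$ to vector spaces. Let $E$ be an algebra and $T$ a $\C$--$E$--bimodule, that is, a $k$--linear functor from $\C$ to right $E$--modules. As in \cite[\S2.2]{DS}, there is an adjunction
\[ T\otimes_E-\colon \M^E\rightleftarrows\M^\C : \hom_\C(T,-). \]
We omit $E$ when $E=k$. The functor $\hom_\C$ is left exact in both variables and turns coproducts in the first variable into products. It satisfies $\hom_\C(\C(c,-),X)\cong X(c)$ and $\hom_E(T',\hom_\C(T,X))\cong\hom_\C(T\otimes_ET',X)$. For $M\in\M$, the functor $T\mapsto T\otimes M$ preserves colimits. It is also exact, because exact sequences of vector spaces split.
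\end{ipg}

\begin{ipg}\textbf{(Cotorsion pairs)}\label{par:cot}
The orthogonal classes $\X^\perp$ and $\lp\X$ are taken with respect to the Yoneda $\Ext^1$. An $\X$--\textit{monomorphism} is a monomorphism with cokernel in $\X$, and an $\X$--\textit{epimorphism} is an epimorphism with kernel in $\X$. Relative to a pair of classes $(\X,\Y)$, a \textit{special preenvelope} of $M$ is an $\X$--monomorphism $M\to Y$ with $Y\in\Y$. A \textit{special precover} of $M$ is a $\Y$--epimorphism $X\to M$ with $X\in\X$.

A \textit{cotorsion pair} $(\A,\B)$ satisfies $\A=\lp\B$ and $\B=\A^\perp$. It is \textit{complete} if every object has a special preenvelope and a special precover, and \textit{hereditary} if $\Ext^i(\A,\B)=0$ for all $i>0$. Its \textit{core} is $\A\cap\B$. A \textit{filtration} is a continuous well-ordered chain which starts at $0$ and whose successor maps are monomorphisms. We use the following facts in any bicomplete abelian category; see \cite[Prop.~2.18, Prop.~2.24, Lemma~2.11]{DS}.
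\begin{itemize}
\item[(a)] For a complete cotorsion pair, the $\A$--monomorphisms and the $\B$--epimorphisms form a weak factorization system. Hence $\A$--monomorphisms are closed under retracts, coproducts, pushouts and transfinite compositions.
\item[(b)] (The Eklof Lemma.) Any class $\lp\Y$ is closed under filtrations.
\item[(c)] Let $(\A,\B)$ be a cotorsion pair in which $\A$ is generating and $\B$ is cogenerating. It is hereditary if and only if $\B$ is closed under cokernels of monomorphisms, and if and only if $\A$ is closed under kernels of epimorphisms.
\end{itemize}
\end{ipg}

\begin{ipg}\textbf{(Abelian model structures)}
A \textit{Hovey triple} $(\Q,\W,\F)$ consists of classes such that $(\Q\cap\W,\F)$ and $(\Q,\W\cap\F)$ are complete cotorsion pairs, and $\W$ is closed under summands and has the two-out-of-three property for short exact sequences. It is \textit{hereditary} if both pairs are. By \cite[Thm.~2.2]{Hov}, Hovey triples correspond to abelian model structures. The cofibrations are the $\Q$--monomorphisms and the fibrations are the $\F$--epimorphisms. A cofibration (resp., fibration) is a weak equivalence if and only if its cokernel (resp., kernel) lies in $\W$.
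\end{ipg}

\begin{definition}\label{def:lift}
A \textit{lift along $\C$} of a complete cotorsion pair $(\A,\B)$ in $\M$ is a complete cotorsion pair $(\cL,\R)$ in $\M^\C$ with $\cL\subseteq\A^\C$ and $\R\subseteq\B^\C$. It is \textit{projective} if $\R=\B^\C$ and \textit{injective} if $\cL=\A^\C$.

A \textit{lift} of a Hovey triple $(\Q,\W,\F)$ is a Hovey triple $(\Q',\W^\C,\F')$ with $\Q'\subseteq\Q^\C$ and $\F'\subseteq\F^\C$. It is \textit{projective} if $\F'=\F^\C$ and \textit{injective} if $\Q'=\Q^\C$.
\end{definition}

The weak equivalences of a lift are the objectwise ones. Indeed, write a morphism as a trivial cofibration followed by a fibration $p$. Both conditions then say that $\ker p\in\W^\C$.

Each statement below has a dual, obtained from $(\M^\C)\op\cong(\M\op)^{\C\op}$.

\section{Lifting along arbitrary categories}\label{sec:arbitrary}

In this section $\C$ is arbitrary and no heredity is assumed. We prove two theorems.

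\begin{theorem}\label{thm:one-pair}
Let $(\Q,\W,\F)$ be a Hovey triple on $\M$ and let $(\cL,\R)$ be a lift of $(\Q\cap\W,\F)$. Then
\[ \bigl(\lp(\R\cap\W^\C),\ \W^\C,\ \R\bigr) \]
is a lift of $(\Q,\W,\F)$. It is hereditary if $(\cL,\R)$ is.
\end{theorem}

\begin{theorem}\label{thm:core}
A complete cotorsion pair whose core is closed under countable coproducts has a projective lift along $\C$. So does a Hovey triple $(\Q,\W,\F)$ for which $\Q\cap\W\cap\F$ is closed under countable coproducts. Dually, closure under countable products gives injective lifts.
\end{theorem}

For the next three statements, $(\A,\B)$ is a complete cotorsion pair in $\M$.

\begin{lemma}\label{lem:free}
The objects $\C(c,-)\otimes A$, with $c\in\C$ and $A\in\A$, lie in $\A^\C$, and their right orthogonal is $\B^\C$. Every object of $\M^\C$ is a quotient of a coproduct of them.
\end{lemma}

\begin{proof}
The values of these objects are coproducts of copies of $A$. The last claim holds because $\A$ is generating. Consider an exact sequence $0\to Y\to N\to\C(c,-)\otimes A\to0$ with $Y(c)\in\B$. The unit $A\to\C(c,c)\otimes A$ lifts to $N(c)$, and the adjoint of the lift is a section.

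Conversely, let $Y$ lie in the right orthogonal and let $i\colon Y(c)\to M$ be an $\A$--monomorphism. By \ref{par:cot}(a), $\C(c,-)\otimes i$ is a monomorphism, and its cokernel is $\C(c,-)\otimes\coker i$. Hence the counit $\C(c,-)\otimes Y(c)\to Y$ extends along it. The adjoint of the extension is a retraction of $i$. Thus $Y(c)\in\B$.
\end{proof}

The following is a form of Salce's lemma \cite{Sal}.

\begin{lemma}\label{lem:salce}
Let $\R\subseteq\B^\C$ be closed under summands. Suppose that every $X\in\M^\C$ fits into an exact sequence $0\to X\to Y\to Z\to0$ with $Y\in\R$ and $Z\in\lp\R\cap\A^\C$. Then $(\lp\R,\R)$ is a lift of $(\A,\B)$.
\end{lemma}

\begin{proof}
If $X\in(\lp\R)^\perp$, the sequence splits and so $X\in\R$. Hence we have a cotorsion pair. Given $X$, Lemma~\ref{lem:free} provides an exact sequence $0\to K\to G\to X\to0$ with $G\in\lp\R\cap\A^\C$. Push it out along the given morphism $K\to Y$. We get $0\to Y\to N\to X\to0$, where $N$ is an extension of $Y/K$ by $G$. So $N\in\lp\R\cap\A^\C$, and the pair is complete. If $X\in\lp\R$, the last sequence splits, whence $X\in\A^\C$.
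\end{proof}

\begin{proposition}\label{prop:chain}
Every $X\in\M^\C$ fits into an exact sequence $0\to X\to Y\to Z\to0$ such that $Z\in\lp(\B^\C)\cap\A^\C$, and each $Y(c)$ is the colimit of a chain $B_0\to B_1\to\cdots$ of $\A$--monomorphisms between objects of $\B$.
\end{proposition}

\begin{proof}
For a family $M=(M(c))_c$ of objects of $\M$, put $F(M)=\coprod_c\C(c,-)\otimes M(c)$. Let $X_0=X$. Given $X_n$, choose special preenvelopes
\[ 0\to X_n(c)\to B_n(c)\to A_n(c)\to0\qquad(c\in\C). \]
The morphism $F(X_n)\to F(B_n)$ is objectwise an $\A$--monomorphism. Its pushout along the counit $F(X_n)\to X_n$ gives an exact sequence $0\to X_n\to X_{n+1}\to F(A_n)\to0$. Let $Y$ be the colimit of the $X_n$. Then $X\to Y$ is objectwise an $\A$--monomorphism, and its cokernel is filtered by the objects $F(A_n)$. So the cokernel lies in $\lp(\B^\C)$.

Fix $c$. We may assume that $\mathrm{id}_c\ne0$, since otherwise $Y(c)=0$. The unit gives a morphism $B_n(c)\to X_{n+1}(c)$ which extends $X_n(c)\to X_{n+1}(c)$. On the cokernels of $X_n(c)$ it induces the unit $A_n(c)\to F(A_n)(c)$, which is a split monomorphism with cokernel in $\A$. Hence $B_n(c)\to X_{n+1}(c)$ is an $\A$--monomorphism. So is the composite $B_n(c)\to X_{n+1}(c)\to B_{n+1}(c)$, and these composites form a chain with colimit $Y(c)$.
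\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one-pair}]
Put $\R'=\R\cap\W^\C$ and $\Q'=\lp\R'$. Given $X$, apply Proposition~\ref{prop:chain} to the pair $(\Q,\W\cap\F)$. We obtain $0\to X\to Y\to Z\to0$ with $Z\in\Q'\cap\Q^\C$. In the chain defining $Y(c)$ all terms lie in $\W$, so its morphisms are $(\Q\cap\W)$--monomorphisms. Hence so is $B_0\to Y(c)$, and therefore $Y\in\W^\C$.

Now choose $0\to Y\to Y'\to L\to0$ with $Y'\in\R$ and $L\in\cL$. Since $\cL\subseteq\W^\C$, we have $Y'\in\R'$. The object $Y'/X$ is an extension of $L$ by $Z$, so it lies in $\Q'\cap\Q^\C$. By Lemma~\ref{lem:salce}, $(\Q',\R')$ is a lift of $(\Q,\W\cap\F)$.

Clearly $\cL\subseteq\Q'\cap\W^\C$. Conversely, let $X\in\Q'\cap\W^\C$. A special precover of $X$ relative to $(\cL,\R)$ has its kernel in $\R'$, so it splits and $X\in\cL$. Thus we have a Hovey triple. Finally, if $\R$ is closed under cokernels of monomorphisms, then so is $\R'$.
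\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
In Proposition~\ref{prop:chain} each morphism $B_n\to B_{n+1}$ splits, so its cokernel $T_n$ lies in $\A\cap\B$. Hence $Y(c)\cong B_0\oplus\coprod_nT_n$ lies in $\B$, and Lemma~\ref{lem:salce} applies with $\R=\B^\C$. For a Hovey triple, apply this to $(\Q\cap\W,\F)$ and use Theorem~\ref{thm:one-pair}.
\end{proof}

\section{Stratified categories}\label{sec:strat}

From now on we impose no condition on the core, and restrict the shape instead. Suppose that the objects of $\C$ are identified with the elements of an ordinal $\lambda$. For $c\leqslant\lambda$, let $\I_{<c}$ be the ideal generated by the identities of the objects smaller than $c$. For an object $c$, put
\[ E_c=\frac{\C(c,c)}{\I_{<c}(c,c)},\qquad \Delta_c=\frac{\C(c,-)}{\I_{<c}(c,-)},\qquad \Delta^c=\frac{\C(-,c)}{\I_{<c}(-,c)}. \]
We call the algebra $E_c$ the \textit{layer} at $c$. Note that $\Delta_c$ is a $\C$--$E_c$--bimodule which vanishes on the objects smaller than $c$, and that $\Delta_c(c)=E_c$. The next definition is a transfinite form of standard stratifications; compare \cite{CPS,BS}.

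\begin{definition}\label{def:strat}
We call $\C$ \textit{stratified} if the following hold for all objects $b,c,d$:
\begin{itemize}
\item[(S1)] Composition induces a bijection $\Delta_c(d)\otimes_{E_c}\Delta^c(b)\to\I_{<c+1}(b,d)/\I_{<c}(b,d)$.
\item[(S2)] The right $E_c$--module $\Delta_c(d)$ is projective.
\item[(S3)] The algebra $E_c$ is finite dimensional, and its quotient $S_c=E_c/J_c$ by the radical is separable over $k$.
\end{itemize}
\end{definition}

\begin{example}\label{ex:algebra}
A finite dimensional algebra with separable semisimple quotient is stratified, with a single layer. The quotient is separable if $k$ is perfect. It is also separable for the algebra of a finite category, which is defined over the prime field.
\end{example}

\begin{example}\label{ex:reedy}
Suppose that $\C$ has subcategories $\C^+$ and $\C^-$ containing all objects, with $\C^+(c,c)=\C^-(c,c)$ and with $\C^+(c,d)=0=\C^-(d,c)$ for $d<c$. Suppose also that composition gives isomorphisms
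\[ \bigoplus_c\C^+(c,d)\otimes_{\C^+(c,c)}\C^-(b,c)\xrightarrow{\ \cong\ }\C(b,d). \]
Refactoring composites shows that the summands indexed by objects smaller than $c$ form an ideal, which is then $\I_{<c}$. So $E_c=\C^+(c,c)$, $\Delta_c=\C^+(c,-)$ and $\Delta^c=\C^-(-,c)$, and (S1) holds.

After refining the degree to a well-ordering, this applies to linear Reedy categories \cite[Def.~3.6]{DS}, where $E_c=k$. It also applies to the linearization of a skeletal dualizable generalized Reedy category \cite{BM} with finite automorphism groups. There $E_c=k\mathrm{Aut}(c)$, and the group acts freely on the raising morphisms out of $c$ and on the lowering morphisms into $c$. In both cases $\C$ and $\C\op$ are stratified.
\end{example}

For stratified $\C$, put $\bD_c=\Delta_c\otimes_{E_c}S_c$ and let $K_c$ be the kernel of the surjection $\C(c,-)\to\bD_c$. The \textit{matching morphism} of $Y\in\M^\C$ at $c$ is the restriction
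\[ m_c^Y\colon Y(c)\longrightarrow\hom_\C(K_c,Y). \]
Its kernel is $\hom_\C(\bD_c,Y)$. For a class $\B\subseteq\M$ we define
\[ \Psi(\B)=\{Y\in\M^\C\mid m_c^Y\text{ is a $\B$--epimorphism for all }c\}. \]
For a linear Reedy category this is the class of \cite[Def.~6.1]{DS}. We can now state the main theorem, whose proof is completed in Section~\ref{sec:glue}.

\begin{theorem}\label{thm:main}
Let $\C$ be stratified. Assume that countable coproducts in $\M$ are exact, or that all layers have finite global dimension.
\begin{enumerate}
\item If $(\A,\B)$ is a complete hereditary cotorsion pair in $\M$, then $(\lp\Psi(\B),\Psi(\B))$ is a hereditary lift of it.
\item If $(\Q,\W,\F)$ is a hereditary Hovey triple on $\M$, then
\[ \bigl(\lp(\Psi(\F)\cap\W^\C),\ \W^\C,\ \Psi(\F)\bigr) \]
is a hereditary lift of it.
\end{enumerate}
\end{theorem}

Together with its dual and the two examples, the theorem gives:

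\begin{corollary}\label{cor:finite}
Assume that countable coproducts or countable products in $\M$ are exact. Then all complete hereditary cotorsion pairs and all hereditary Hovey triples on $\M$ have hereditary lifts along
\begin{itemize}
\item[(i)] every finite dimensional algebra with separable semisimple quotient,
\item[(ii)] every finite category,
\item[(iii)] every dualizable generalized Reedy category with finite automorphism groups.
\end{itemize}
\end{corollary}

The assumption holds whenever $\M$ has enough injectives or enough projectives, so in particular for Grothendieck categories.

\begin{example}\label{ex:dual}
Let $R=k[\varepsilon]/(\varepsilon^2)$. Then $\Psi(\B)$ consists of the $Y\in\M^R$ for which $\operatorname{im}\varepsilon=\ker\varepsilon$ and this object lies in $\B$. Let $\M$ be the category of right $R$--modules with its stable model structure. So $\Q=\F=\M$, and $\W$ is the class of projectives. The bimodule $R$ lies in $\Psi(\F)\cap\W^R$ but not in $\Psi(\F\cap\W)$. Hence applying $\Psi$ to both cotorsion pairs does not give the objectwise weak equivalences.
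\end{example}

\subsection{The class $\Psi(\B)$ as an orthogonal}

Call a left $\C$--module \textit{admissible} if it is filtered by summands of the modules $\bD_c$. Every left $E_c$--module $T$ is filtered by simple modules, so $\Delta_c\otimes_{E_c}T$ is admissible by (S2). By (S1), the modules $\I_{<c}(b,-)$ and $\C(b,-)$ are admissible. So is $K_c$, being an extension of $\Delta_c\otimes_{E_c}J_c$ by $\I_{<c}(c,-)$.

\begin{lemma}\label{lem:split}
Let $0\to K\to P\to T\to0$ be an exact sequence of $\C$--$E$--bimodules such that $\hom_\C(P,-)$ is exact. Let $L\in\M^E$ and $Y\in\M^\C$. If $\hom_\C(P,Y)\to\hom_\C(K,Y)$ is an epimorphism with kernel in $\{L\}^\perp$, then $\Ext^1(T\otimes_EL,Y)=0$.
\end{lemma}

\begin{proof}
Apply $\hom_\C(P,-)\to\hom_\C(K,-)$ to an exact sequence $0\to Y\to N\to T\otimes_EL\to0$. The Snake Lemma yields an exact sequence
\[ 0\to\hom_\C(T,Y)\to\hom_\C(T,N)\to\hom_\C(T,T\otimes_EL)\to0 \]
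whose first term lies in $\{L\}^\perp$. So the unit $L\to\hom_\C(T,T\otimes_EL)$ lifts to the middle term. The adjoint of the lift is a section.
\end{proof}

\begin{proposition}\label{prop:psi}
Let $\C$ be stratified and let $(\A,\B)$ be a complete cotorsion pair.
\begin{itemize}
\item[(i)] We have $\Psi(\B)=\{\bD_c\otimes A\mid c\in\C,\ A\in\A\}^\perp\subseteq\B^\C$. Moreover, $T\otimes A\in\lp\Psi(\B)$ for all admissible $T$ and all $A\in\A$.
\item[(ii)] If $Y\in\Psi(\B)$ and $T'\subseteq T$ are left $\C$--modules with $T/T'$ admissible, then $\hom_\C(T,Y)\to\hom_\C(T',Y)$ is an epimorphism.
\item[(iii)] If $(\A,\B)$ is hereditary, then $\Psi(\B)$ is closed under cokernels of monomorphisms.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:split} with $E=k$, the class $\Psi(\B)$ is contained in the orthogonal in (i). Let $Y$ lie in this orthogonal. The Eklof Lemma gives $\Ext^1(T\otimes A,Y)=0$ for all admissible $T$ and all $A\in\A$. In particular $Y\in\B^\C$, by Lemma~\ref{lem:free}.

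If $T/T'$ is admissible, every morphism $T'\otimes A\to Y$ extends to $T\otimes A$. So $\M(A,-)$ sends $\hom_\C(T,Y)\to\hom_\C(T',Y)$ to a surjection. Since $\A$ is generating, this morphism is an epimorphism. This applies to $m_c^Y$, and it also shows that $\Ext^1(A,\ker m_c^Y)$ embeds into $\Ext^1(A,Y(c))=0$. Hence $Y\in\Psi(\B)$, and (i) and (ii) follow.

For (iii), let $0\to Y'\to Y\to Y''\to0$ be exact with $Y',Y\in\Psi(\B)$, and let $A\in\A$. Since $K_c$ is admissible, any morphism $K_c\otimes A\to Y''$ lifts to $Y$, and therefore extends to $\C(c,-)\otimes A$. By heredity $Y''\in\B^\C$, so $\Ext^1(\C(c,-)\otimes A,Y'')=0$. These two facts give $\Ext^1(\bD_c\otimes A,Y'')=0$.
\end{proof}

\section{Finite dimensional algebras}\label{sec:fd}

\begin{ipg}\textbf{Setup.}
In this section $(\A,\B)$ is a complete hereditary cotorsion pair in $\M$, and $R$ is a finite dimensional algebra with radical $J$ such that $S=R/J$ is separable. By the Wedderburn--Malcev theorem we may write $R=S\oplus J$ with $S$ a subalgebra. We regard $\M^S$ as the subcategory of $\M^R$ on which $J$ acts as zero, and we put $\cL=\lp\Psi(\B)$.
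\end{ipg}

\begin{theorem}\label{thm:fd}
If countable coproducts in $\M$ are exact, or if $R$ has finite global dimension, then $(\cL,\Psi(\B))$ is a hereditary lift of $(\A,\B)$. In the second case $\cL=\A^R$.
\end{theorem}

For $Y\in\M^R$, put $\soc Y=\hom_R(S,Y)$ and $HY=\hom_R(J,Y)$. The matching morphism $m_Y\colon Y\to HY$ is $R$--linear and has kernel $\soc Y$. For a finite dimensional module $T$, let $\ext^i(T,Y)$ be the cohomology of $\hom_R(P_\bullet,Y)$, where $P_\bullet$ is a resolution of $T$ by finitely generated projectives. The terms of this complex are summands of finite powers of $Y$, so there are long exact sequences in both variables. Note that $\coker m_Y=\ext^1(S,Y)$.

Call $Y$ \textit{coflat} if $m_Y$ is an epimorphism. Thus $\Psi(\B)$ consists of the coflat objects with socle in $\B$. If $Y$ is coflat, then $\ext^i(T,Y)=0$ for all finite dimensional $T$ and all $i>0$, by induction on the length of $T$ and dimension shifting. Hence $\hom_R(-,Y)$ is exact on such modules. In particular, the subobjects $Y[J^i]=\hom_R(R/J^i,Y)$ form a finite filtration of $Y$ with factors
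\begin{equation}\label{eq:layers}
Y[J^{i+1}]/Y[J^i]\cong\hom_S(J^i/J^{i+1},\soc Y).
\end{equation}
As objects of $\M$, these factors are summands of finite powers of $\soc Y$.

The coinduced object $\hom_k(R,M)$ is coflat for every $M\in\M$, and it lies in $\Psi(\B)$ if $M\in\B$. So $\Psi(\B)$ is cogenerating. Since adjoint pairs of exact functors preserve Yoneda $\Ext$, we also get $\cL\subseteq\A^R$. By Lemma~\ref{lem:free}, Proposition~\ref{prop:psi} and \ref{par:cot}(c), $(\cL,\Psi(\B))$ is a hereditary cotorsion pair. In view of Lemma~\ref{lem:salce}, the task is to construct special preenvelopes.

\subsection{The semisimple case}

The first lemma is an argument in the style of Auslander and Buchweitz \cite{AB}.

\begin{lemma}\label{lem:kernel}
Let $\X,\Y$ be extension-closed classes in an abelian category, with $\Ext^2(\X,\Y)=0$. Let $0\to M\to M'\to M''\to0$ be exact. If $M'$ has a special preenvelope and $M''$ has a special precover, then $M$ has a special preenvelope.
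\end{lemma}

\begin{proof}
Choose $0\to M'\to Y'\to X'\to0$ and $0\to Y''\to X''\to M''\to0$ as in the hypothesis. The pullback $N=M'\times_{M''}X''$ is an extension of $X''$ by $M$, and also an extension of $M'$ by $Y''$. As $\Ext^2(X',Y'')=0$, the second extension is the restriction of an extension $N'$ of $Y'$ by $Y''$. Then $N'\in\Y$, and $N'/M$ is an extension of $X'$ by $X''$.
\end{proof}

\begin{lemma}\label{lem:separable}
The pair $(\A^S,\B^S)$ is a complete hereditary cotorsion pair in $\M^S$, and $\A^S\subseteq\cL$.
\end{lemma}

\begin{proof}
By separability, each $X\in\M^S$ is a summand of $S\otimes X$. So $\A^S\subseteq\cL$ by Proposition~\ref{prop:psi}(i). Also, the $\Ext$--groups in $\M^S$ are summands of those in $\M$, so they vanish in positive degrees between $\A^S$ and $\B^S$.

Let $P=S\otimes X^{(\mathbb N)}$. Applying $S\otimes-$ to approximations of $X^{(\mathbb N)}$ in $\M$ gives a special preenvelope and a special precover of $P$. The Eilenberg swindle gives $X\oplus P\cong P$, so there is an exact sequence $0\to X\to P\to P\to0$. Now apply Lemmas~\ref{lem:kernel} and~\ref{lem:salce}.
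\end{proof}

\subsection{Approximations of coflat objects}

The next lemma plays the role of the inductive construction of Reedy diagrams \cite[Prop.~5.4]{DS}, although here there is only one object.

\begin{lemma}\label{lem:extend}
Let $X\in\M^R$ and let $X\xrightarrow{u}M\xrightarrow{p}HX$ be a factorization of $m_X$ in $\M^S$. Then the action of $S$ on $M$ extends to an action of $R$ such that $u$ is $R$--linear and $m_M=H(u)\circ p$.
\end{lemma}

\begin{proof}
For $j\in J$, let $\ev_j\colon HX\to X$ be the evaluation. These morphisms are jointly monic, and they satisfy $\ev_{rjr'}=r\ev_jr'$ for $r,r'\in R$, as well as $\ev_jm_X=j_X$. Define $j_M=u\ev_jp$. Since $u$ and $p$ are $S$--linear, we have $(sjs')_M=s_Mj_Ms'_M$ for $s,s'\in S$. Next, $j_Mu=u\ev_jm_X=uj_X$. Hence
\[ j_Mj'_M=uj_X\ev_{j'}p=u\ev_{jj'}p=(jj')_M. \]
So we have an action of $R$ for which $u$ is linear. The formula for $m_M$ holds after composing with each evaluation.
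\end{proof}

\begin{proposition}\label{prop:coflat}
Every coflat $X\in\M^R$ has a special preenvelope relative to $(\cL,\Psi(\B))$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:separable}, choose an exact sequence $0\to\soc X\to B\to A\to0$ with $B\in\B^S$ and $A\in\A^S$. We construct a chain $X\subseteq X_1\subseteq X_2\subseteq\cdots$ in $\M^R$ such that
\begin{itemize}
\item[(a)] $\soc X_i=B$, and
\item[(b)] $Z_i=X_i/X$ is annihilated by $J^i$ and is coflat as an object of $\M^{R/J^i}$.
\end{itemize}
Since $X$ is coflat, $\soc$ and $H$ preserve the exactness of every sequence $0\to X\to X'\to X'/X\to0$. So (a) implies $\soc Z_i=A$, and the Snake Lemma gives $\coker m_{X_i}\cong\coker m_{Z_i}$.

Let $X_1$ be the pushout of $X\leftarrow\soc X\to B$. Then $Z_1=A$ satisfies (b). The socle of $X_1$ contains $B$ and is an extension of $A$ by $\soc X$, so (a) holds.

Suppose that $X_i$ is constructed. Consider the exact sequence of left $R/J^i$--modules
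\[ 0\to J^i/J^{i+1}\to J/J^{i+1}\to R/J^i\to S\to0. \]
By (b), $HZ_i=\hom_R(J/J^{i+1},Z_i)$, and the functor $\hom_R(-,Z_i)$ takes this sequence to an exact sequence
\begin{equation}\label{eq:four}
0\to A\to Z_i\xrightarrow{m_{Z_i}}HZ_i\xrightarrow{\ \rho\ }Q\to0,\qquad Q=\hom_S(J^i/J^{i+1},A).
\end{equation}
Here $\rho$ is the restriction to $J^i$, and $Q\in\A^S$. Thus $m_{X_i}$ has kernel $B$ and cokernel $Q$.

Let $D$ be the image of $m_{X_i}$. Since $\Ext^2_{\M^S}(Q,B)=0$, the extension $0\to B\to X_i\to D\to0$ is, in $\M^S$, the restriction of an extension
\[ 0\to B\to X_{i+1}\xrightarrow{\ p\ }HX_i\to0. \]
We obtain a monomorphism $u\colon X_i\to X_{i+1}$ with $pu=m_{X_i}$. Give $X_{i+1}$ the action of Lemma~\ref{lem:extend}. As $H(u)$ is a monomorphism, $m_{X_{i+1}}$ has kernel $B$ and image $HX_i$. This proves (a).

The radical maps $X_{i+1}$ into $X_i$, so $J^{i+1}$ annihilates $Z_{i+1}$. The morphism $m_{Z_{i+1}}$ has image $HZ_i$ and kernel $A\subseteq Z_i$. The subobject $Z_{i+1}[J^i]$ is the kernel of the composite $Z_{i+1}\to HZ_i\xrightarrow{\rho}Q$. By \eqref{eq:four}, this kernel is the preimage of $m_{Z_i}(Z_i)$, which is $Z_i$. Since $J^i$ annihilates $J/J^{i+1}$, it follows that
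\[ \hom_R(J/J^{i+1},Z_{i+1})=\hom_R(J/J^{i+1},Z_i)=HZ_i. \]
So the matching morphism of $Z_{i+1}$ over $R/J^{i+1}$ is an epimorphism. This proves (b).

Finally, take $n\geqslant1$ with $J^n=0$. Then $Z_n$ is coflat over $R$, and hence so is $X_n$. Thus $X_n\in\Psi(\B)$. By \eqref{eq:layers}, $Z_n$ has a finite filtration with factors in $\A^S$, so $Z_n\in\cL$.
\end{proof}

\subsection{Reduction to coflat objects}

\begin{proposition}\label{prop:telescope}
If countable coproducts in $\M$ are exact, then every $X\in\M^R$ admits an $\cL$--monomorphism into a coflat object.
\end{proposition}

\begin{proof}
Let $T$ be the left module $S\oplus J$, so that $\ext^1(T,-)\cong\ext^1(S,-)\oplus\ext^2(S,-)$. Choose an exact sequence $0\to K\to P\to T\to0$ with $P$ finitely generated projective.

Put $X_0=X$. Given $X_n$, choose an epimorphism $A_n\to\hom_R(K,X_n)$ with $A_n\in\A$. Push out $K\otimes A_n\to P\otimes A_n$ along the adjoint morphism $K\otimes A_n\to X_n$. This gives an exact sequence
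\[ 0\to X_n\to X_{n+1}\to T\otimes A_n\to0. \]
The composite $A_n\to\hom_R(K,X_{n+1})$ factors through $\hom_R(P,X_{n+1})$. Therefore the morphism $\ext^i(S,X_n)\to\ext^i(S,X_{n+1})$ is zero for $i=1,2$.

Let $Y$ be the colimit of the $X_n$. The morphisms of the chain are $\A$--monomorphisms in $\M$, so $X\to Y$ is a monomorphism. Its cokernel is filtered by the objects $T\otimes A_n$, and so it lies in $\cL$.

Let $\sigma$ be the shift on $\coprod_nX_n$. We claim that
\[ 0\to\coprod_nX_n\xrightarrow{1-\sigma}\coprod_nX_n\to Y\to0 \]
is exact. Only exactness on the left is in question. For $B\in\B$, the maps $\M(X_{n+1},B)\to\M(X_n,B)$ are surjective, and hence so is $\M(1-\sigma,B)$. Thus a monomorphism from $\coprod_nX_n$ to an object of $\B$ factors through $1-\sigma$, which proves the claim.

By our assumption, $\ext^i(S,-)$ commutes with countable coproducts. So $1-\sigma$ induces the identity on $\ext^i(S,\coprod_nX_n)$ for $i=1,2$. The long exact sequence gives $\ext^1(S,Y)=0$.
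\end{proof}

For finite global dimension we use the following lemma instead.

\begin{lemma}\label{lem:precover}
An object of $\M^R$ which has a special preenvelope also has a special precover. Moreover, if $Y\in\Psi(\B)$ and $\soc Y\in\A$, then $Y\cong\hom_S(R,\soc Y)$.
\end{lemma}

\begin{proof}
Let $Y\in\Psi(\B)$ and choose a special precover $g\colon W\to\soc Y$ in $\M^S$. The object $G=\hom_S(R,W)$ is coflat with socle $W$. By \eqref{eq:layers}, both $G$ and $G/W$ lie in $\cL$. So $g$ extends to a morphism $f\colon G\to Y$. On the factors \eqref{eq:layers}, $f$ induces the morphisms $\hom_S(J^i/J^{i+1},g)$. Hence $f$ is an epimorphism, and it is an isomorphism if $g$ is. The second claim follows by taking $g=\mathrm{id}$.

The long exact sequence shows that $\ker f$ is coflat with socle $\ker g$. So $f$ is a special precover of $Y$. Now let $0\to X\to Y\to Z\to0$ be a special preenvelope. The kernel of $G\to Y\to Z$ lies in $\cL$ by heredity, and it maps onto $X$ with kernel $\ker f$.
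\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fd}]
If countable coproducts are exact, compose the monomorphisms given by Propositions~\ref{prop:telescope} and~\ref{prop:coflat}.

Suppose now that $R$ has finite global dimension. We show by induction on $n$ that $X$ has a special preenvelope whenever $\ext^i(S,X)=0$ for all $i>n$. This covers every $X$. The case $n=0$ is Proposition~\ref{prop:coflat}. For $n>0$, consider the exact sequence $0\to X\to\hom_k(R,X)\to X''\to0$. Its middle term is coflat, and $X''$ satisfies the hypothesis for $n-1$. Lemmas~\ref{lem:precover} and~\ref{lem:kernel} complete the step.

It remains to show that $\A^R\subseteq\cL$. Let $Z\in\A^R$ and take a special precover $0\to Y\to L\to Z\to0$. Then $Y\in\A^R$ by heredity. Applying $\hom_R(-,Y)$ to a finite projective resolution of $S$ gives a finite coresolution of $\soc Y$ by objects of $\A$. So $\soc Y\in\A$. By Lemmas~\ref{lem:precover} and~\ref{lem:separable},
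\[ \Ext^1_{\M^R}(Z,Y)\cong\Ext^1_{\M^S}(Z,\soc Y)=0. \]
Hence $Z$ is a summand of $L$.
\end{proof}

\section{Gluing the layers}\label{sec:glue}

We keep the hypotheses of Theorem~\ref{thm:main}(1). For each object $c$, let $(\cL_c,\R_c)$ be the lift of $(\A,\B)$ along $E_c$ given by Theorem~\ref{thm:fd}.

Fix $c$, write $E=E_c$, and abbreviate $\Delta_c\otimes_EL$ to $\Delta_cL$. Let $P=\C(c,-)\otimes_kE$. The action of $E$ on $\Delta_c$ gives an exact sequence of $\C$--$E$--bimodules
\[ 0\to K\to P\to\Delta_c\to0. \]
By (S2), its value at each object splits as a sequence of right $E$--modules. The functor $\hom_\C(P,-)$ sends $X$ to $\hom_k(E,X(c))$, so it is exact. Consider the morphism in $\M^E$
\[ h_X\colon\hom_\C(P,X)\longrightarrow\hom_\C(K,X), \]
whose kernel is $\hom_\C(\Delta_c,X)$. By Lemma~\ref{lem:split},
\begin{equation}\label{eq:h}
h_X\text{ is an $\R_c$--epimorphism}\quad\Longrightarrow\quad\Ext^1(\Delta_cL,X)=0\text{ for all }L\in\cL_c.
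\end{equation}

\begin{lemma}\label{lem:h}
\begin{itemize}
\item[(i)] If $X$ vanishes on all objects smaller than $c$, then $h_X$ is an epimorphism with kernel $X(c)$.
\item[(ii)] If $Y\in\Psi(\B)$, then $h_Y$ is an $\R_c$--epimorphism. Hence $\Delta_cL\in\lp\Psi(\B)$ for all $L\in\cL_c$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The module $\I_{<c}(c,-)$ is a quotient of a coproduct of modules $\C(b,-)$ with $b<c$, so $\hom_\C(-,X)$ annihilates it. This gives $\hom_\C(\Delta_c,X)=X(c)$. It also allows us to replace $P$ and $K$ by their quotients by $\I_{<c}(c,-)\otimes_kE$. These quotients are $\Delta_c\otimes_kE$ and the kernel of $\Delta_c\otimes_kE\to\Delta_c$. The last map splits as a map of left $\C$--modules, so $h_X$ is an epimorphism.

(ii) By Proposition~\ref{prop:psi}(ii), $h_Y$ is an epimorphism. The matching morphism over $E$ of its kernel is the restriction
\[ \hom_\C(\Delta_c,Y)\to\hom_\C(\Delta_c\otimes_EJ_c,Y). \]
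By (S2) and the same proposition, this is an epimorphism. Its kernel is $\hom_\C(\bD_c,Y)$, which lies in $\B$. The last assertion follows from \eqref{eq:h}.
\end{proof}

\begin{proposition}\label{prop:step}
Every $X\in\M^\C$ fits into an exact sequence $0\to X\to X'\to\Delta_cL\to0$ such that $L\in\cL_c$, $\Delta_cL\in\A^\C$, and $h_{X'}$ is an $\R_c$--epimorphism.
\end{proposition}

\begin{proof}
Put $U=\hom_\C(P,X)$. Factor $h_X$ in $\M^E$ as $U\xrightarrow{i}M\xrightarrow{p}\hom_\C(K,X)$, where $i$ is an $\cL_c$--monomorphism and $p$ is an $\R_c$--epimorphism. Let $L=\coker i$, and let $G$ be the pushout of
\[ P\otimes_EU\longleftarrow K\otimes_EU\longrightarrow K\otimes_EM. \]
The counit $P\otimes_EU\to X$ and the adjoint of $p$ define a morphism $G\to X$.

At an object $d$, the canonical morphism $G\to P\otimes_EM$ is the sum of an identity and of $\Delta_c(d)\otimes_Ei$. By (S2), the latter is a retract of a coproduct of copies of $i$, so it is an $\A$--monomorphism. Thus $G\to P\otimes_EM$ is a monomorphism with cokernel $\Delta_cL\in\A^\C$. Let $X\to X'$ be its pushout along $G\to X$.

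Let $v\colon M\to\hom_\C(P,X')$ be adjoint to $P\otimes_EM\to X'$. Then $vi$ is the inclusion of $U$. The induced morphism $L\to\hom_\C(P,\Delta_cL)$ on the quotients by $U$ is adjoint to $P\otimes_EL\to\Delta_cL$. By Lemma~\ref{lem:h}(i), it is the kernel of the epimorphism $h_{\Delta_cL}$. We therefore have a commutative diagram with exact rows
\[
\begin{CD}
0@>>>M@>v>>\hom_\C(P,X')@>>>\hom_\C(K,\Delta_cL)@>>>0\\
@.@VpVV@VVh_{X'}V@|\\
0@>>>\hom_\C(K,X)@>>>\hom_\C(K,X')@>>>\hom_\C(K,\Delta_cL).
\end{CD}
\]
By the Snake Lemma, $h_{X'}$ is an epimorphism with kernel $\ker p\in\R_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $X$, define a continuous chain $(X_c)_{c\leqslant\lambda}$ with $X_0=X$, where
\[ 0\to X_c\to X_{c+1}\to\Delta_cL_c\to0 \]
is given by Proposition~\ref{prop:step} at the object $c$. Let $Y=X_\lambda$. All morphisms in the chain are objectwise $\A$--monomorphisms. So $X\to Y$ is a monomorphism with $Y/X\in\A^\C$. Moreover $Y/X\in\lp\Psi(\B)$, by Lemma~\ref{lem:h}(ii) and the Eklof Lemma.

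Fix $c$ and $A\in\A$. We have $\bD_c\otimes A=\Delta_c(S_c\otimes A)$ and $S_c\otimes A\in\cL_c$. By \eqref{eq:h}, the functor $\Ext^1(\bD_c\otimes A,-)$ vanishes on $X_{c+1}$. The quotient $Y/X_{c+1}$ is filtered by the objects $\Delta_dL_d$ with $d>c$, so it vanishes on all objects up to and including $c$. By Lemma~\ref{lem:h}(i) and \eqref{eq:h}, the functor vanishes on this quotient too, and hence on $Y$. Thus $Y\in\Psi(\B)$ by Proposition~\ref{prop:psi}(i).

Part (1) now follows from Lemma~\ref{lem:salce} and Proposition~\ref{prop:psi}(iii). For part (2), apply part (1) to $(\Q\cap\W,\F)$ and use Theorem~\ref{thm:one-pair}.
\end{proof}

\section{Projective and injective lifts}\label{sec:gldim}

One might hope to obtain Corollary~\ref{cor:finite} from the projective or the injective model structure. In this section we show that each of them can fail to exist over any algebra of infinite global dimension.

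\begin{theorem}\label{thm:gldim}
Let $R$ be a finite dimensional algebra with separable semisimple quotient. The following are equivalent:
\begin{itemize}
\item[(i)] $R$ has finite global dimension.
\item[(ii)] Every complete hereditary cotorsion pair in every bicomplete $k$--linear abelian category has an injective lift along $R$.
\item[(iii)] For every hereditary abelian model structure on such a category $\M$, there is a model structure on $\M^R$ with objectwise cofibrations and weak equivalences.
\end{itemize}
The same holds with projective lifts in \textup{(ii)} and fibrations in \textup{(iii)}.
\end{theorem}

A single coefficient category will serve for all $R$. Let $\Theta V=V^{**}$ denote the double dual of a vector space; the functor $\Theta$ is $k$--linear and exact. Let $\N$ be the category of pairs $(X,d)$, where $X$ is a vector space and $d\colon\Theta X\to X$ is a linear map with $d\circ\Theta d=0$. Morphisms are linear maps commuting with $d$. If $V=\coker d$, then $d$ induces a map $\bar d\colon\Theta V\to X$.

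\begin{lemma}\label{lem:N}
The category $\N$ is bicomplete and abelian, and it has exact products and enough projectives. An object is projective if and only if $\bar d$ is injective.
\end{lemma}

\begin{proof}
Since $\Theta$ is exact, kernels and cokernels are computed on vector spaces. So are products, using the map $\Theta\prod X_i\to\prod\Theta X_i$. The forgetful functor has a left adjoint $V\mapsto V\oplus\Theta V$, where $d$ is the identity on the summand $\Theta V$ of $\Theta V\oplus\Theta^2V$ and zero on the other summand. These free objects are projective, and any family of them has a coproduct. Every object is a cokernel of a morphism between free objects, so all coproducts exist.

The map $\bar d$ is injective for free objects, and hence for their summands. Conversely, if $\bar d$ is injective, a linear section of $X\to V$ induces an isomorphism $V\oplus\Theta V\to X$.
\end{proof}

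Let $\cP\subseteq\N$ be the class of projectives. By the lemma, an object $Z$ of $\cP^R$ amounts to an exact sequence of left $R$--modules
\begin{equation}\label{eq:Z}
0\to\Theta V\to Z\to V\to0.
\end{equation}
A morphism in $\cP^R$ is a morphism of such sequences whose outer components have the form $\Theta g$ and $g$. Let $S$ be the semisimple quotient of $R$, regarded as an object of $\N^R$ with $d=0$. A morphism $Z\to S$ is the same as an $R$--linear map $V\to S$.

\begin{proposition}\label{prop:no-precover}
If $R$ has infinite global dimension, then there is no morphism $Z\to S$ with $Z\in\cP^R$ through which every morphism from an object of $\cP^R$ to $S$ factors.
\end{proposition}

\begin{proof}
The spaces $D_n=\Ext^n_R(S,S)$ are nonzero for all $n\geqslant0$. By a \textit{system} we mean a sequence of vector spaces $(C_n)_{n\geqslant0}$ with linear maps
\[ e_n\colon C_n\to D_n,\qquad b_n\colon C_n\to\Theta C_{n+1}. \]
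A morphism of systems is a sequence of linear maps $g_n$ with $e'_ng_n=e_n$ and $b'_ng_n=\Theta(g_{n+1})b_n$.

\smallskip
\textit{Step 1: a morphism as in the statement gives a system which receives a morphism from every system.}

Since $S$ has a resolution by finitely generated projectives, there are natural isomorphisms $\Ext^n_R(S,\Theta V)\cong\Theta\Ext^n_R(S,V)$. So any morphism $Z\to S$ with $Z$ as in \eqref{eq:Z} defines a system $C(Z)$. Its terms are $\Ext^n_R(S,V)$, the map $e_n$ is induced by $V\to S$, and $b_n$ is the connecting map of \eqref{eq:Z}. This construction is functorial for morphisms over $S$. It therefore suffices to show that every system $C$ maps to one of the form $C(Z')$.

Let $N_0=S$, and choose exact sequences $0\to N_{n+1}\to P_n\to N_n\to0$ with $P_n$ finitely generated projective. Let $\iota_n\in\Ext^n_R(S,N_n)$ be the class obtained by splicing the first $n$ of them. Composition with $\iota_n$ maps $\Hom_R(N_n,S)$ onto $D_n$. So $e_n$ lifts to $\Hom_R(N_n,S)$, and this gives an $R$--linear map $N_n\otimes C_n\to S$. Together these define a map
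\[ V'=\bigoplus_nN_n\otimes C_n\longrightarrow S. \]
Tensor the $n$-th sequence with $C_n$ and push it out along
\[ N_{n+1}\otimes C_n\xrightarrow{1\otimes b_n}N_{n+1}\otimes\Theta C_{n+1}\cong\Theta(N_{n+1}\otimes C_{n+1})\subseteq\Theta V'. \]
The resulting classes are the components of an element of $\Ext^1_R(V',\Theta V')$. This element defines $Z'\in\cP^R$ together with a morphism $Z'\to S$.

For $x\in C_n$, let $\iota_n\otimes x\in\Ext^n_R(S,V')$ be the image of $\iota_n$ under $-\otimes x\colon N_n\to V'$. By construction, its image in $D_n$ is $e_n(x)$, and its image under the connecting map is $\iota_{n+1}\otimes b_n(x)$. Hence $x\mapsto\iota_n\otimes x$ is a morphism $C\to C(Z')$.

\smallskip
\textit{Step 2: no system receives a morphism from every system.}

Call a sequence of subspaces $U_n\subseteq C_n$ \textit{null} if $e_n(U_n)=0$ and $b_n(U_n)\subseteq\Theta U_{n+1}$ for all $n$. Call $C$ \textit{reduced} if its only null sequence is zero. Sums of null sequences are null. Since $\Theta$ is exact, so are preimages of null sequences under morphisms. It follows that the quotient of any system by its largest null sequence is a reduced system, and that every morphism out of a reduced system is injective.

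Suppose that $C$ receives a morphism from every system. Passing to the quotient, we may assume that $C$ is reduced. Put
\[ \widehat C_n=D_n\oplus\Theta C_{n+1},\qquad\gamma_n=(e_n,b_n)\colon C_n\to\widehat C_n. \]
Make $\widehat C$ a system by means of $\widehat e_n=\mathrm{pr}_1$ and $\widehat b_n=\Theta(\gamma_{n+1})\,\mathrm{pr}_2$. Then $\gamma\colon C\to\widehat C$ is a morphism. If $U$ is null in $\widehat C$, then $U_n$ is contained in $\Theta(\gamma_{n+1}^{-1}U_{n+1})$. This space is zero because $C$ is reduced. So $\widehat C$ is reduced, and hence it embeds into $C$. Therefore
\[ \dim C_n\geqslant\dim D_n+\dim C_{n+1}^{**}>\dim C_{n+1}\qquad\text{for all }n. \]
The strict inequality uses $D_n\neq0$ when $C_{n+1}$ is finite dimensional, and the Erd\H{o}s--Kaplansky theorem otherwise. But there is no infinite strictly decreasing sequence of cardinals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gldim}]
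Theorem~\ref{thm:fd} shows that (i) implies (ii). Applying the dual of Theorem~\ref{thm:one-pair} to the injective lift of $(\Q,\W\cap\F)$ shows that (ii) implies (iii).

Assume (iii), and consider the hereditary Hovey triple $(\cP,\N,\N)$ on $\N$. In the resulting model structure on $\N^R$, the cofibrant objects form the class $\cP^R$. Choose a trivial fibration $Z\to S$ with $Z$ cofibrant. Every morphism from $\cP^R$ to $S$ factors through it, so (i) holds by Proposition~\ref{prop:no-precover}.

The last assertion follows by duality, since $R$ and $R\op$ have the same global dimension.
\end{proof}

\begin{remark}
All morphisms are weak equivalences for the triple $(\cP,\N,\N)$; the obstruction concerns the existence of factorizations. Both $\N$ and $\N\op$ satisfy the hypothesis of Corollary~\ref{cor:finite}. So if $R$ has infinite global dimension, the product model structure on $\N\times\N\op$ has a lift along $R$, although it has neither a projective nor an injective one. This applies to the group algebra of every finite group whose order is divisible by the characteristic of $k$. It also shows that the assumption on the core in Theorem~\ref{thm:core} cannot be dropped.
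\end{remark}

\end{document}
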